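# One Random-Order Pass Gives a (1 − 1/e)-Approximation over Any Matroid

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the maximization of a monotone submodular function over a matroid of rank $k$, in one pass over a stream of $n$ elements in random order. We show that the best ratio achievable with memory independent of $n$ is exactly $1-1/e\approx0.632$. The best previous ratio was $0.555$. The same threshold holds for intersections of any fixed number of matroids.

The optimal algorithm uses memory exponential in $k$. With $O_\varepsilon(k\log k)$ memory, we improve the best known ratio from $0.507$ to $0.538$ in polynomial time, and from $0.555$ to $0.569$ in fixed-parameter time.

## 1. Introduction

Let $f:2^N\to\mathbb R_{\ge0}$ be monotone and submodular with $f(\emptyset)=0$, and let $M$ be a matroid of rank $k$ on $N$. Write $f(x\mid A)=f(A+x)-f(A)$, and let $\mathrm{OPT}$ be the largest value of an independent set.

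The $n$ elements of $N$ arrive once, in uniformly random order. The algorithm knows $n$ and $k$. It may query the value and the independence of sets of elements that it currently holds. Memory is counted in words, each holding an element or a real number. Approximation ratios are in expectation.

### Previous results

We omit additive $\varepsilon$ terms in this overview.

For a cardinality constraint, Agrawal, Shadravan and Stein [2] achieved $1-1/e$. Liu, Rubinstein, Vondrák and Zhao [3] showed that any better constant needs $\Omega(n/k^2)$ memory.

For general matroids, Shadravan [4] achieved $0.432$, and Nematollahi, Vladu and Zhao [5] achieved $1/2$. The current records are due to Buchbinder, Feldman, Liu and Sarkar [6]. With memory near-linear in $k$, they obtain $1/1.972\approx0.507$ in polynomial time and $1/1.801\approx0.555$ in fixed-parameter tractable (FPT) time.

To my knowledge, nothing better was known even when memory may depend arbitrarily on $k$. In adversarial order, the optimal ratio with such memory is $1/2$ [8], and $1/2$ is also achievable for intersections of matroids [9].

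Hajiaghayi, Mittal and Monemizadeh [7] list as open whether one random-order pass suffices to approach $1-1/e$ for general matroids.

### New results

Throughout, $\varepsilon=1/\ell$ for an integer $\ell\ge2$, and $\rho=1-1/e$.

**Theorem 1.** There is a one-pass random-order algorithm with ratio $\rho-8\varepsilon$ for every matroid. It uses $O\big(k\,(e/\varepsilon^2)^k\log(k/\varepsilon)\big)$ memory and FPT time, and it evaluates $f$ only on independent sets.

**Theorem 2.** There are one-pass random-order algorithms for every matroid that use $O(k\varepsilon^{-4}\log(k/\varepsilon))$ memory and achieve the following ratios, up to an additive $O(\varepsilon)$:

- **(a)** $\dfrac{\sqrt e+1}{\sqrt e+3}>0.5697$, in FPT time;
- **(b)** $\dfrac{(e-1)^2}{e\,(e+2\sqrt e-4)}>0.5388$, in time $n\,2^{1/\varepsilon}\,\mathrm{poly}(k/\varepsilon)$.

**Theorem 3.** Consider an intersection of $p$ matroids, each with its own independence oracle, whose common independent sets have size at most $k$. There is a one-pass random-order algorithm with ratio $\rho-9\varepsilon$ whose memory depends only on $k$, $p$ and $\varepsilon$.

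| Constraint | Memory | Time | Previous best | This paper |
|---|---|---|---|---|
| one matroid | independent of $n$ | FPT | 0.555 [6] | **$1-1/e$, optimal** |
| $p$ matroids | independent of $n$ | FPT | 0.5 [9] | **$1-1/e$, optimal** |
| one matroid | $\tilde O(k)$ | FPT | 0.555 [6] | **0.569** |
| one matroid | $\tilde O(k)$ | polynomial | 0.507 [6] | **0.538** |

The matching impossibility result is known, and Section 6 includes a short proof. Thus Theorems 1 and 3 determine the optimal ratio for memory independent of the stream length. The question in [7] is asked for near-linear memory. In that regime Theorem 2 improves both records but does not reach $1-1/e$, and that version remains open.

### The idea

We use the key idea of Garg, Kale, Rohwedder and Svensson [1], who studied cardinality constraints under adversarial injections. Their algorithm keeps a tree of solutions, which has bounded size because gains are discretized. Their analysis uses knowledge of the optimum to select one leaf, treating optimal elements and noise differently.

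We apply this idea to local search. At time $t\in[0,1]$, each element of the current base counts with weight $t$. This potential comes from Ganz Rozenman, Kulik, Schwartz and Singh [10] and was used for streams in [6]. To reach $1-1/e$ with it, each optimal element must be offered at rate $1/t$. A single pass offers it only at rate $1$.

We recover the missing factor by **pinning**. When an optimal element is accepted, we give it weight $1$ instead of $t$ and never remove it. The algorithm cannot recognize optimal elements, so it branches at each accepted swap. The analysis follows the branch that pins exactly the accepted optimal elements.

Three further tools are borrowed. Colouring the solution so that the potential can be evaluated exactly follows Buchbinder and Feldman [11]. Reusing stored elements follows [2, 3]. Guessing $\mathrm{OPT}$ on the fly follows [12].

## 2. Local search with a clock

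### Setup

**Timestamps.** Give the $j$-th arrival the $j$-th smallest of $n$ independent uniform numbers in $[0,1]$. These can be generated online by $t_0=0$ and $t_{j+1}=1-(1-t_j)U_j^{1/(n-j)}$, with independent uniform $U_j$. Since the order is random, the elements $x$ then have independent uniform timestamps $t_x$.

**Dummies.** We ignore loops and assume $\mathrm{OPT}>0$. Add $k$ dummy elements that do not affect $f$. Call a set independent if it has at most $k$ elements and its non-dummy part is independent in $M$. This is again a matroid of rank $k$. Dummies are deleted from the output.

**Parameters.** Assume for now that we know a number $v$ with $\mathrm{OPT}\le v<2\,\mathrm{OPT}$. Put
$$\delta=\varepsilon v/k,\qquad L=k/\varepsilon^2 .$$

### States and moves

A *state* $X$ is a base $S$ with a colouring $\chi:S\to\{0,1,\dots,\ell\}$. The elements of $P=\chi^{-1}(0)$ are *pinned*. The initial state consists of the dummies, all with colour $1$. For $C\subseteq[\ell]=\{1,\dots,\ell\}$, let
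$$R(C)=\{s\in S:\chi(s)\in C\cup\{0\}\}.$$

In this section, expectations at time $t$ are over a set $C$ that contains each colour of $[\ell]$ independently with probability $t$. The *potential* is
$$\Phi_t(X)=\mathbb E\,f(R(C)).$$
We have $0\le\Phi_t(X)\le\Phi_1(X)=f(S)\le\mathrm{OPT}$. Its derivative in $t$ is
$$\Phi'_t(X)=\sum_{c\in[\ell]}\mathbb E\big[f(R(C+c))-f(R(C-c))\big]\ge0. \tag{1}$$

A *move inserting $x$* is a triple $(x,s,c)$ with $s\in S\setminus P$ and $c\in[\ell]$ such that $S-s+x$ is a base. We allow $x=s$. The *ordinary* version of the move replaces $s$ by $x$ and gives $x$ colour $c$. The *pinning* version gives $x$ colour $0$ instead. Define
$$u_t(s)=\mathbb E\,f\big(s\mid R(C+\chi(s))-s\big),\qquad w_t(x,s,c)=\mathbb E\,f\big(x\mid R(C+c)-s\big),$$
$$g_t(x,s,c)=w_t(x,s,c)-u_t(s).$$
Each of these can be computed exactly with $O(2^\ell)$ queries on independent sets.

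Let $\bar t=\lfloor Lt\rfloor/L$. The *best move* for $x$ at time $t$ maximizes $g_{\bar t}$ among the moves inserting $x$, with ties broken by a fixed rule. Let $G$ be this maximum, or $-\infty$ if there is no such move. We say that $X$ **wants** $x$ at time $t$ if $t\ge\varepsilon$ and $G\ge2\delta$. Set
$$h_t(x;X)=\begin{cases}G-\delta&\text{if $X$ wants $x$ at time $t$,}\\0&\text{otherwise.}\end{cases}$$

**Lemma 4.** Write $h=h_t(x;X)$.

1. If $X$ wants $x$ at time $t$, then the ordinary version of the best move raises $\Phi_t$ by at least $th$, and the pinning version raises it by at least $h$. Both bounds are at least $\varepsilon\delta$.
2. If $t\ge\varepsilon$, then every move inserting $x$ has $g_t\le h+3\delta$.

*Proof.* Both $u_t$ and $w_t$ are expectations of nonincreasing functions of $C$ with values in $[0,v]$. Couple the random sets at times $\bar t$ and $t$ so that the first is contained in the second. They differ with probability at most $\ell/L$. So from time $\bar t$ to time $t$, each of $u$ and $w$ decreases by an amount in $[0,\ell v/L]=[0,\delta]$. Hence $|g_t-g_{\bar t}|\le\delta$.

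This proves part 2. It also shows that the best move of a wanted element has $g_t\ge h\ge\delta$.

Removing $s$ lowers $\Phi_t$ by $t\,u_t(s)$. Adding $x$ with colour $c$ then raises it by $t\,w_t(x,s,c)$, for a net gain of $t\,g_t$. Adding $x$ with colour $0$ instead raises it by $\mathbb E f(x\mid R(C)-s)\ge w_t(x,s,c)$, for a net gain of at least $w_t-t\,u_t\ge g_t$. ∎

A *trajectory* $X(t)$, $0\le t\le1$, starts at the initial state and changes only by best moves of wanted elements, in either version. By (1) and Lemma 4, $\Phi_t(X(t))$ never decreases, and each move raises it by at least $\varepsilon\delta=v/L$. Hence **every trajectory has at most $L$ moves.**

### Two inequalities

Fix an independent set $O$ and an ordering of it that does not depend on the timestamps. Let $O_{<o}$ be the set of elements before $o$, and put $a_o=f(o\mid O_{<o})$. By telescoping and submodularity,
$$\sum_{o\in O}a_o=f(O),\qquad \sum_{o\in A}a_o\le f(A)\quad\text{for all }A\subseteq O. \tag{2}$$

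**Lemma 5.** If $P\subseteq O$ and $t\ge\varepsilon$, then
$$\Phi_t(X)+(1+\varepsilon)\Phi'_t(X)+\sum_{o\in O\setminus P}\min\{a_o,h_t(o;X)\}\ \ge\ f(O)-3k\delta .$$

*Proof.* Extend $O$ to a base $B$. Brualdi's exchange theorem [15] gives a bijection $\pi:B\to S$ that fixes $B\cap S$ pointwise, such that $S-\pi(b)+b$ is a base for every $b\in B$. Since $P\subseteq B\cap S$, the map $\pi$ sends $O\setminus P$ injectively into $S\setminus P$.

Define
$$\omega_o=\mathbb E\Big[\frac{|C|}{t\ell}\,f\big(o\mid R(C)\cup O_{<o}\big)\Big].$$
Since $\mathbb E|C|=t\ell$, we have $\omega_o\le a_o$. Also $\omega_o=0$ for $o\in P$.

Every function $\varphi$ of $C$ satisfies $\mathbb E[\mathbf 1_{c\in C}\,\varphi(C)]=t\,\mathbb E\varphi(C+c)$. Summing over $c$ gives
$$\mathbb E\Big[\frac{|C|}{t\ell}\,\varphi(C)\Big]=\frac1\ell\sum_{c\in[\ell]}\mathbb E\,\varphi(C+c). \tag{3}$$

Let $o\in O\setminus P$. By (3), submodularity and monotonicity, the average of $w_t(o,\pi(o),c)$ over $c$ is at least $\omega_o$. So some move inserting $o$ has $g_t\ge\omega_o-u_t(\pi(o))$. Using Lemma 4(2), $\omega_o\le a_o$ and $u_t\ge0$, we get
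$$\omega_o-u_t(\pi(o))\le\min\{a_o,h_t(o;X)\}+3\delta. \tag{4}$$

For each colour $c\in[\ell]$, submodularity gives
$$\sum_{s:\chi(s)=c}f\big(s\mid R(C+c)-s\big)\le f(R(C+c))-f(R(C-c)).$$
By (1), therefore,
$$\sum_{s\in S\setminus P}u_t(s)\le\Phi'_t(X). \tag{5}$$

Finally, $\sum_{o}f(o\mid R(C)\cup O_{<o})\ge f(O)-f(R(C))$. Applying (3), and then (1) with $f(R(C-c))\le f(R(C))$, gives
$$\sum_{o\in O}\omega_o\ \ge\ f(O)-\frac1\ell\sum_{c\in[\ell]}\mathbb E f(R(C+c))\ \ge\ f(O)-\Phi_t(X)-\varepsilon\Phi'_t(X). \tag{6}$$

Sum (4) over $O\setminus P$ and apply (5) and (6). ∎

**Lemma 6.** Consider a trajectory that pins only elements of $O$ and ends with base $S$. Suppose its $j$-th move occurs at time $\theta_j$ and raises the potential by $\Delta_j$. Let $d_o(t)=0$ if $o$ is pinned in $X(t)$, and let $d_o(t)=\min\{a_o,h_t(o;X(t))\}$ otherwise. Then
$$f(S)\ \ge\ \rho f(O)-8\varepsilon\,\mathrm{OPT}+\sum_j e^{\theta_j-1}\Delta_j-\sum_{o\in O}\int_0^1e^{t-1}d_o(t)\,dt .$$

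*Proof.* The function $e^{t-1}\Phi_t(X(t))$ is nonnegative and ends at $f(S)$. It jumps by $e^{\theta_j-1}\Delta_j$ at the $j$-th move, and $\theta_j\ge\varepsilon$. Between moves its derivative is $e^{t-1}(\Phi_t+\Phi'_t)$. Thus
$$f(S)\ge\sum_je^{\theta_j-1}\Delta_j+\int_\varepsilon^1e^{t-1}\big(\Phi_t(X(t))+\Phi'_t(X(t))\big)\,dt .$$

All jumps are positive and the potential stays in $[0,\mathrm{OPT}]$. Hence $\int_0^1\Phi'_t(X(t))\,dt\le\mathrm{OPT}$. By Lemma 5, the integral in the last display is at least
$$(1-e^{\varepsilon-1})f(O)-3k\delta-\varepsilon\,\mathrm{OPT}-\sum_{o\in O}\int_0^1e^{t-1}d_o(t)\,dt.$$
Now use $1-e^{\varepsilon-1}\ge\rho-\varepsilon$ and $3k\delta\le6\varepsilon\,\mathrm{OPT}$. ∎

### Removing the knowledge of $v$

Each algorithm below ignores an element unless some state wants it at some time.

Let $m$ be the largest value of a non-loop singleton seen so far, including the current arrival. Run one copy of the algorithm for each integer power of two $v\in[m,km/\varepsilon]$. At the end, return the best output.

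While $v>km/\varepsilon$, every element seen so far has $g_t\le m<\delta$ in every state. A copy with this $v$ would therefore have done nothing. Creating it when $v$ enters the range simulates it exactly.

The power of two in $[\mathrm{OPT},2\,\mathrm{OPT})$ is never discarded, because $m\le\mathrm{OPT}$. It is in range at the end, because then $\mathrm{OPT}\le km$.

We allow at most $L$ moves per trajectory in every copy, which does not affect the correct copy. Memory and time grow by a factor $O(\log(k/\varepsilon))$. From now on we analyze only the correct copy.

## 3. The tree algorithm: proof of Theorem 1

> **Algorithm.** Maintain the leaves of a binary tree of states, starting with the initial state alone.
>
> When $x$ arrives at time $t$, replace every leaf that wants $x$ by two children. One child applies the ordinary version of the best move for $x$. The other applies the pinning version. All other leaves are unchanged.
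>
> At the end, return the most valuable base among the leaves.

**Resources.** A root-to-leaf path has at most $L$ moves. At most $k$ of them are pinning moves, because pinned elements never leave. So the leaves form a prefix-free family of binary strings of length at most $L$ with at most $k$ ones. Padding these strings with zeros to length $L$ is injective. The number of leaves is therefore at most
$$\sum_{j\le k}\binom Lj\le(eL/k)^k=(e/\varepsilon^2)^k.$$
Each leaf uses $O(k)$ words and $2^\ell\,\mathrm{poly}(k\ell)$ time per arrival.

**The distinguished path.** Let $O$ be an optimal solution. Follow the path that takes the pinning child exactly when the arriving element belongs to $O$. This defines a trajectory $X(t)$ that pins only elements of $O$.

For $o\in O$, let $\Delta_o$ be the increase in potential when $o$ arrives. It is zero if $o$ is not wanted. All other moves have positive gain. By Lemma 6, it therefore suffices to prove that each $o\in O$ satisfies
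$$\mathbb E\big[e^{t_o-1}\Delta_o\big]\ \ge\ \mathbb E\int_0^1e^{t-1}d_o(t)\,dt, \tag{7}$$
where expectations are now over the timestamps.

**Proof of (7).** Fix all timestamps except $t_o$. Let $X^{-o}(t)$ be the distinguished trajectory when $o$ is deleted from the stream, and put
$$b(t)=h_t(o;X^{-o}(t)).$$
The function $b$ does not depend on $t_o$. The trajectories $X$ and $X^{-o}$ agree before time $t_o$. Almost surely no other element arrives at time $t_o$, and there are two cases.

- If $b(t_o)>0$, then $o$ is wanted on arrival and is pinned. Lemma 4 gives $\Delta_o\ge b(t_o)$, and $d_o(t)=0$ for all later $t$.
- If $b(t_o)=0$, then $o$ is ignored, and $X(t)=X^{-o}(t)$ for all $t$.

In both cases, $\Delta_o\ge b(t_o)$ and $d_o(t)\le b(t)$ for all $t$. Since $t_o$ is uniform,
$$\mathbb E_{t_o}\big[e^{t_o-1}\Delta_o\big]\ \ge\ \int_0^1e^{t-1}b(t)\,dt\ \ge\ \mathbb E_{t_o}\int_0^1e^{t-1}d_o(t)\,dt .$$
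This proves (7). The distinguished leaf thus has expected value at least $(\rho-8\varepsilon)\mathrm{OPT}$, and the output is at least as good. ∎

**Remark.** The proof uses only the randomness of the timestamps of $O$. If timestamps are supplied with the input, an adversary may fix all the other timestamps in advance. So the guarantee also holds for the Byzantine arrivals of [14].

## 4. Near-linear memory: proof of Theorem 2

We now keep one trajectory and never pin. An optimal arrival then gains only $th$ instead of $h$. To compensate, we keep a pool $H$ of elements for reuse. We will show that any remaining loss is matched by optimal value stored in the pool.

> **Algorithm.** Start with the initial state and $H=\emptyset$. When $x$ arrives at time $t$:
>
> 1. If the current state wants $x$, add $x$ to $H$ and apply its best move in the ordinary version.
> 2. Otherwise, add $x$ to $H$ if the set $\{t'<t: X(t')\text{ wants }x\text{ at time }t'\}$ has measure at least $\varepsilon$.
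>
> After each arrival, and at each time in $\{1/L,2/L,\dots,1\}$, do the following. While some element of $H$ is wanted, take the earliest-arrived such element and apply its best move in the ordinary version.

To implement step 2, keep a log of the at most $L$ moves and their times. Whether $x$ is wanted can change only at a move or at a multiple of $1/L$. (The time $\varepsilon$ is such a multiple.) So step 2 can be evaluated by replaying the log over $O(L)$ intervals.

The same observation gives the following invariant:
$$\text{at all but finitely many times, no element of the current pool is wanted.} \tag{8}$$

Below, $S$ and $H$ denote the final base and pool.

### The size of the pool

Let $X^{-x}$ be the trajectory when $x$ is deleted from the stream. Define
$$W_x=\{t:X^{-x}(t)\text{ wants }x\text{ at time }t\},$$
and write $|W_x|$ for its measure. Let $\tau_x$ be the first time $t$ with $|W_x\cap[0,t]|\ge\varepsilon$, or $1$ if there is none.

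Neither $W_x$ nor $\tau_x$ depends on $t_x$. Almost surely, $x$ enters the pool exactly when $t_x\in W_x$ or $t_x\ge\tau_x$. Conditional on the other timestamps, this gives
$$1-\tau_x\ \le\ \Pr[x\in H]\ \le\ |W_x|/\varepsilon. \tag{9}$$
The upper bound is trivial if $|W_x|\ge\varepsilon$. Otherwise the probability equals $|W_x|$.

The sum $\sum_x\mathbb E|W_x|$ is the expected number of elements wanted on arrival. Each of these causes a move, so the sum is at most $L$. Hence $\mathbb E|H|\le L/\varepsilon$.

We abort and return $\emptyset$ if the pool exceeds $L/\varepsilon^2=k/\varepsilon^4$ elements. This gives the claimed memory bound. By Markov's inequality, aborting costs at most $\varepsilon\,\mathrm{OPT}$ in expectation. It remains to analyze the algorithm without aborting.

### The value of the base and the pool

Let $O$ be optimal, and put $\beta=(2\sqrt e-3)/e\approx0.10942$.

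**Lemma 7.** $\ \mathbb E f(S)+\beta\,\mathbb E f(O\cap H)\ge(\rho-9\varepsilon)\,\mathrm{OPT}$.

*Proof.* Fix $o\in O$ and all timestamps except $t_o$. Write $\tau=\tau_o$, and put
$$b(t)=\min\{a_o,h_t(o;X^{-o}(t))\}.$$
This function does not depend on $t_o$. It takes values in $[0,a_o]$ and vanishes outside $W_o$.

Let $\Delta_o$ be the gain in step 1 when $o$ arrives, or zero if $o$ is not wanted. By Lemma 4, $\Delta_o\ge t_o\,b(t_o)$. Hence
$$\mathbb E_{t_o}\big[e^{t_o-1}\Delta_o\big]\ge\int_0^1e^{t-1}\,t\,b(t)\,dt .$$

If $o$ is in the pool at time $t$, then $d_o(t)=0$ by (8), apart from finitely many $t$. If $o$ is not in the pool at time $t$, then it has had no effect on the run, so $d_o(t)=b(t)$.

For $t>\tau$, the element $o$ is in the pool at time $t$ whenever $t_o\in(\tau,t)$. So it is absent with probability at most $1-t+\tau$. Therefore
$$
\begin{aligned}
D_o&:=\mathbb E_{t_o}\Big[\int_0^1e^{t-1}d_o(t)\,dt-e^{t_o-1}\Delta_o\Big]\\
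&\le\int_0^\tau b(t)\,dt+\int_\tau^1e^{t-1}(1+\tau-2t)\,b(t)\,dt\\
&\le\varepsilon a_o+a_o\int_\tau^{(1+\tau)/2}e^{t-1}(1+\tau-2t)\,dt .
\end{aligned}
$$
The last step uses $|W_o\cap[0,\tau]|\le\varepsilon$ and drops the range where $1+\tau-2t<0$.

With $\lambda=1-\tau$, the last integral equals
$$\psi(\lambda)=e^{-\lambda}\big(2e^{\lambda/2}-2-\lambda\big)=\lambda\sum_{j\ge2}\frac{2^{1-j}}{j!}\,\lambda^{j-1}e^{-\lambda}.$$
For $j\ge2$, the function $\lambda^{j-1}e^{-\lambda}$ is nondecreasing on $[0,1]$. So $\psi(\lambda)\le\lambda\,\psi(1)=\beta\lambda$. By the lower bound in (9),
$$D_o\le\varepsilon a_o+\beta\,a_o\Pr\nolimits_{t_o}[o\in H].$$

Average over the other timestamps and sum over $o$. By (2),
$$\sum_{o\in O}\mathbb E D_o\le\varepsilon\,\mathrm{OPT}+\beta\,\mathbb E f(O\cap H).$$
The claim now follows from Lemma 6. ∎

### The output

After the stream, we compute an independent set $A\subseteq H$ and return the better of $S$ and $A$.

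**Part (a).** Find the best independent subset $A$ of $H$ by exhaustive search. Then $f(A)\ge f(O\cap H)$. By Lemma 7, the ratio is at least
$$\frac{\rho}{1+\beta}-O(\varepsilon)=\frac{\sqrt e+1}{\sqrt e+3}-O(\varepsilon).$$

**Part (b).** Run the clock once more from the initial state, with all of $H$ in the pool from the start and no arrivals. Let $A$ be the final base without its dummies.

Lemma 6 is a deterministic statement, so we may apply it to this run with the independent set $O\cap H$. By (8), all the functions $d_o$ vanish almost everywhere. Hence
$$f(A)\ge\rho f(O\cap H)-8\varepsilon\,\mathrm{OPT}.$$
By Lemma 7, the ratio is at least
$$\frac{\rho}{1+\beta/\rho}-O(\varepsilon)=\frac{(e-1)^2}{e\,(e+2\sqrt e-4)}-O(\varepsilon).$$
Each arrival and the final run take $2^\ell\,\mathrm{poly}(k\ell)$ time. ∎

## 5. Several matroids: proof of Theorem 3

Let the matroids be $M_1,\dots,M_p$. Call a set *feasible* if it is independent in all of them. Let $O$ be an optimal feasible set and $\mathrm{OPT}=f(O)$. Ignore elements that are loops in some $M_r$. Dummies are disregarded whenever we speak of labels or feasibility.

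**Labels.** We use colour coding [16]. Give each element an independent uniform label in $[k]$. The elements of $O$ receive distinct labels with probability at least $k!/k^k\ge e^{-k}$. Run $\lceil e^k/\varepsilon\rceil$ independent labellings in parallel. With probability at least $1-\varepsilon$, one of them gives $O$ distinct labels.

Fix such a labelling. It is independent of the timestamps. Define states and moves as in Section 2, using the partition matroid that allows one element per label.

**Safe bases.** Call a base $S$ *safe* if every subset of $S\cup O$ with distinct labels is feasible. The initial base is safe, and every safe base is feasible.

For each label $i$, list the subsets of $S\cup O$ that have distinct labels and avoid label $i$. Call them $Y_{i,1},Y_{i,2},\dots$, in a fixed order. There are at most $4^k$ of them. An element $x$ with label $i$ is *blocked* if $x\in\mathrm{span}_{M_r}(Y_{i,j})$ for some $j$ and $r$.

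If $S$ is safe, two facts follow.

- No $o\in O$ is blocked. Indeed, if $o$ has label $i$, then $Y_{i,j}+o$ has distinct labels and is therefore feasible.
- Inserting an unblocked $x$ with label $i$ preserves safety. Every new set to be checked has the form $Y_{i,j}+x$, and is independent in each $M_r$.

**The distinguished trajectory.** Consider the trajectory that ignores blocked elements and otherwise behaves as in Section 3. All its bases are safe, so its potential is at most $\mathrm{OPT}$. Singletons also have value at most $\mathrm{OPT}$. Hence Lemmas 4–6 and the bound of $L$ moves apply to it.

Elements of $O$ are never blocked, so the proof of (7) applies unchanged. The final base is feasible and has expected value at least $(\rho-8\varepsilon)\mathrm{OPT}$.

**A bounded tree containing this trajectory.** The algorithm cannot tell which elements are blocked, so it branches on this too. Each leaf keeps sets $B_{i,j,r}$ for $i\le k$, $j\le4^k$ and $r\le p$. They start empty and are emptied after every move.

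Suppose a leaf wants an arriving element $x$ with label $i$. If $x\in\mathrm{span}_{M_r}(B_{i,j,r})$ for some $j$ and $r$, the leaf ignores $x$. Otherwise the leaf is replaced by the following children:

- the two children from Section 3;
- for each $(j,r)$ with $|B_{i,j,r}|<k$, a child that keeps the same state and adds $x$ to $B_{i,j,r}$.

A leaf that has made $L$ moves ignores all further elements. The algorithm returns the best feasible leaf.

Now follow this path through the tree. When the leaf branches on an unblocked $x$, choose the child as in Section 3. When it branches on a blocked $x$, choose the child of a pair $(j,r)$ that blocks $x$.

By induction, each nonempty $B_{i,j,r}$ on this path is independent in $M_r$ and contained in $\mathrm{span}_{M_r}(Y_{i,j})$. Its size is therefore at most $|Y_{i,j}|\le k-1$, so the required child always exists. The same containment shows that the span test discards only blocked elements. Thus this path realizes the distinguished trajectory.

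On any path, at most $pk^24^k$ additions occur between consecutive moves. So the tree has depth at most $(L+1)(pk^24^k+1)$, and each node has at most $p4^k+2$ children. Its size depends only on $k$, $p$ and $\varepsilon$. The event that no labelling is good costs at most another $\varepsilon\,\mathrm{OPT}$. ∎

## 6. Optimality of 1 − 1/e

The following bound is known [13, 3]. We include a proof for completeness.

**Proposition 8.** Suppose a one-pass algorithm holds at most $q$ elements at a time, and queries and outputs only sets of held elements. Then its ratio in random order under the cardinality constraint $k$ is at most $1-(1-1/k)^k+qk^2/n$.

*Proof.* Choose a uniformly random $k$-set $O\subseteq N$, and let
$$f_O(A)=1-\Big(1-\frac{|A\cap O|}{k}\Big)\Big(1-\frac1k\Big)^{|A\setminus O|}.$$
Mark one uniformly random element of $O$, and mark each element outside $O$ independently with probability $1/k$. Then $f_O(A)$ is the probability that $A$ contains a marked element. So $f_O$ is monotone and submodular, and $\mathrm{OPT}=1$.

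On sets with $|A\cap O|\le1$, the function $f_O$ agrees with $f_0(A)=1-(1-1/k)^{|A|}$.

Fix the arrival order and the algorithm's random choices, and run it on $f_0$. At most $(n-1)q$ pairs of elements are ever held together. Each pair lies in $O$ with probability $k(k-1)/(n(n-1))$. So with probability at least $1-qk^2/n$, none of them does. In that event the run on $f_O$ is identical, and its output has value at most $1-(1-1/k)^k$. Averaging over $O$ gives the claim. ∎

If $q$ depends only on $k$, let $n\to\infty$ and then $k\to\infty$. This shows that no constant above $1-1/e$ is achievable. The constant in Theorems 1 and 3 is therefore optimal.
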